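\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\TT{\mathbb T}
\newcommand\KK{\mathbb K}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cZ{\mathcal Z}
\newcommand\bX{\mathbf X}
\newcommand\bx{\mathbf x}
\newcommand\se{\mathsf e}
\newcommand\one{\mathbf 1}

\begin{document}

\title[The major--minor structure of Nash equilibria]{The Major--Minor Structure of Nash Equilibria in Large Stochastic Differential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean field games with major and minor players start from a given division of the population. We prove that such a division exists in every Nash equilibrium of a broad class of games. We consider $N$ controlled diffusions whose coefficients depend on the whole configuration in any way that is Lipschitz for the maximum norm. We assume no exchangeability, no smallness of individual influences, no monotonicity and no restriction on the horizon. Every closed-loop Nash equilibrium is then reproduced, up to an error $\epsilon$, by an $\epsilon$-equilibrium of a conditional McKean--Vlasov game with at most $K(\epsilon)$ major players, where $K(\epsilon)$ does not depend on $N$. The corresponding strategies form an $\epsilon$-Nash equilibrium of the original game in which each player observes only herself and the major players. Our bound on $K(\epsilon)$ is exponential in a power of $1/\epsilon$, and an example shows that growth of this type is necessary.
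\end{abstract}

\maketitle

\section{Introduction}

The theory of mean field games, due to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, replaces a game with many players by the problem of one representative player. It has two justifications. Solutions of the limiting problem give approximate Nash equilibria in which the players need very little information. Conversely, Nash equilibria of the finite games approach solutions of the limiting problem. For closed-loop strategies, the converse was proved under monotonicity in \cite{CDLL}, and for a weak notion of solution in \cite{Lacker,LLF,Djete}. In these works the players are exchangeable and each has weight $1/N$.

Huang \cite{Huang} added a major player whose influence persists in the limit. Nonlinear models followed in \cite{NC,BCY}. Carmona and Zhu \cite{CZ} formulated the limit as a game in which the major player controls a conditional McKean--Vlasov equation, while the representative minor player takes the flow of conditional laws as given. They showed that a solution, if there is one, yields approximate Nash equilibria. The closed-loop version is discussed in \cite{CW}. Convergence of the finite games was proved in \cite{CCP20} when the associated master equations have a smooth solution. Well-posedness has been obtained for short horizons \cite{CCP23}, and under monotonicity when the noise of the major player is large \cite{DM,Meynard}.

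In all these models one is told in advance who is major, and the other players are assumed to enter through an average. This leaves open how far the picture extends. Suppose that the players are affected by prices, indices, quantiles or extremes, formed from their states in a way about which we know very little. Must an equilibrium still consist of a few major players and a mean field?

We show that it must. We assume that the players face common coefficients, up to a finite dimensional type, and that moving every player by at most $r$ changes these coefficients by at most a constant times $r$. Theorem \ref{th:structure} then finds, in any Nash equilibrium, a set $M$ of players and a finite-valued signal, both of size independent of $N$. The players outside $M$ approximately use one feedback determined by the signal, and the McKean--Vlasov consistency condition approximately holds. Theorem \ref{th:main}, the central result, removes the signal. It produces an approximate equilibrium of the form studied in \cite{CZ}, adapted to the noises of the major players, with almost the same outcome as the given equilibrium. In particular such approximate equilibria always exist, and no limiting equation has to be assumed solvable. The set $M$ is an output of the proof and may depend on the equilibrium.

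The closest contributions are those of Lacker \cite{Lacker}, Lacker and Le Flem \cite{LLF}, and Cirant, Jackson and Redaelli \cite{CJR}. Like the first two, we treat all closed-loop equilibria without monotonicity. Their compactness argument is built on the empirical measure, and nothing plays that role here. Like \cite{CJR}, we work at fixed $N$ without an asymptotic structure. That paper allows network interactions which we do not cover, but it requires semi-monotonicity and weak interactions, which exclude a major player. Under our assumptions a player may have an influence of order one, and the sum of the Lipschitz constants in the separate states may grow with $N$. Note also that our equilibria are closed-loop, whereas those of \cite{CZ} are open-loop, and that we do not solve the forward-backward system of \cite{CZ}.

The proof has three parts. First, we solve a stochastic Hamilton--Jacobi--Bellman equation, in the sense of Peng \cite{Peng}, driven by the noises of all the players. Orthogonality of these noises shows that the \emph{sum} over all players of the squared distances between their controls and one random feedback is bounded independently of $N$. The principle that independent noises leave room for only a few pivotal players goes back to \cite{FLP,AS}, and an averaged form of it is central to \cite{Lacker}. Second, our bound on the sum is an entropy bound. It allows us to apply to the equilibrium a Wiener space version of the junta theorems of Friedgut \cite{Friedgut} and Austin \cite{Austin}, see also \cite{Bouyrie}. Third, we let the major players play the original equilibrium against a simulated population. The randomness for the simulation is taken from short increments of the noise of one major player. A related extraction of randomness from a common noise is used in \cite{Djete}.

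The model is as follows. Player $i\in[N]=\{1,\dots,N\}$ has a state $X^i_t$ in the torus $\TT^d$, an initial position $x_i$ and a fixed type $\theta_i\in\TT^{D-d}$, where $D\ge d$. Initial positions and types are arbitrary. We write $y_i=(x_i,\theta_i)$, $Y^i_t=(X^i_t,\theta_i)\in\TT^D$ and $\bX_t=(X^1_t,\dots,X^N_t)$. The dynamics are
\begin{equation}\label{fo:dynamics}
dX^i_t=\big(b(t,Y^i_t,\bX_t)+\alpha^i_t\big)dt+dW^i_t,\qquad X^i_0=x_i,
\end{equation}
where the $W^i$ are independent Wiener processes. Player $i$ chooses $\alpha^i$, with values in $U\subset\RR^d$, to minimize
\begin{equation}\label{fo:cost}
J^i(\alpha)=\EE\Big[\int_0^T\big(L(Y^i_t,\alpha^i_t)+f(t,Y^i_t,\bX_t)\big)dt+g(Y^i_T,\bX_T)\Big].
\end{equation}

Section \ref{se:prelim} gives the assumptions and defines the mean field game attached to a set of players. Section \ref{se:control} compares the actual players with a representative minor player. Section \ref{se:main} contains the two main theorems. Section \ref{se:examples} gives a polynomial bound for weighted empirical measures, the exponential lower bound, and a counterexample for the Euclidean norm. Section \ref{se:chaos}, on conditional propagation of chaos, and the appendix, on the junta theorem, do not involve any optimization and are placed at the end.

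\section{Preliminaries}\label{se:prelim}

\subsection{The finite-player game}
The following assumptions are in force throughout.

\smallskip
\noindent(\textbf{A1}) The set $U$ is compact and convex and contains $0$. The function $L:\TT^D\times U\to\RR$ is continuous, and Lipschitz in $y$ uniformly in $u$. For some $\lambda>0$, $L(y,u)-\lambda|u|^2$ is convex in $u$. The Hamiltonian $H(y,p)=\min_{u\in U}\{u\cdot p+L(y,u)\}$ is smooth.

\noindent(\textbf{A2}) The functions $b,f,g$ and their derivatives in $y\in\TT^D$ up to order $D+7$ are continuous in $y$ and bounded by $\Lambda$.

\noindent(\textbf{A3}) With $|\bx-\bx'|_\infty=\max_i\operatorname{dist}(x^i,x'^i)$, we have
$$|(b,f,g)(t,y,\bx)-(b,f,g)(t',y,\bx')|\le\Lambda\big(|t-t'|+|\bx-\bx'|_\infty\big).$$

As in \cite{CDLL}, the state space is a torus and the Hamiltonian is smooth and globally Lipschitz. Assumption (A3) covers functions of arbitrarily weighted empirical measures which are Lipschitz for some Wasserstein distance $W_p$, including $p=\infty$. It also covers any iteration of averages, maxima, minima and quantiles of Lipschitz functions of the states.

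\emph{The letters $C$ and $c$ denote positive constants which depend only on $T,d,D,U,L$ and $\Lambda$, and never on $N$.}

The minimizer in $H$ is $\hat u=\partial_pH$. We set $G(y,p,u)=u\cdot p+L(y,u)-H(y,p)$. This function is Lipschitz in $(y,p)$ uniformly in $u$, it vanishes at $u=\hat u(y,p)$, and
\begin{equation}\label{fo:gap}
G(y,p,u)\ge\lambda|u-\hat u(y,p)|^2 .
\end{equation}
Adding two instances of \eqref{fo:gap} shows that $\hat u$ is globally Lipschitz in $p$.

We call $V^i_t=\int_0^t\alpha^i_sds+W^i_t$ the \emph{input} of player $i$. It involves only her own control and her own noise. We take $V$ to be the coordinate process on $\Omega=C_0([0,T];\RR^d)^N$, with filtration $(\cF_t)$ and norm $\|w\|=\max_i\sup_t|w^i_t|$. Equation \eqref{fo:dynamics} is solved pathwise and gives $\bX=\bX(V)$. The processes $\bX$ and $V$ generate the same filtration. A \emph{strategy} is a progressively measurable map $[0,T]\times\Omega\to U$. For a profile of strategies $\alpha$, Girsanov's theorem gives a unique law $\PP^\alpha$ under which $W=V-\int_0^\cdot\alpha_sds$ is a Wiener process, and \eqref{fo:cost} is computed under $\PP^\alpha$. These laws are all equivalent, and we complete the filtration when needed. For a strategy $\gamma$ and a random variable $\xi$,
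\begin{equation}\label{fo:girsanov}
\operatorname{Ent}(\PP^\alpha|\PP^{\alpha'})=\frac12\sum_i\EE^\alpha\!\int_0^T|\alpha^i_t-\alpha'^i_t|^2dt,\qquad
\EE^{\gamma,\alpha^{-i}}|\xi|\le C(\EE^\alpha\xi^2)^{1/2},
\end{equation}
where $\operatorname{Ent}$ is the relative entropy. The \emph{regret} of player $i$ is
$$\epsilon_i(\alpha)=J^i(\alpha)-\inf_\gamma J^i(\gamma,\alpha^{-i}).$$
The profile is an $\epsilon$-Nash equilibrium if every regret is at most $\epsilon$, and a Nash equilibrium if every regret vanishes. A deviating player may always use the past of all the players.

\subsection{Environments and feedbacks}
A player is affected by the others only through the coefficients of her control problem. An \emph{environment} is a triple $e=(b^e_t(y),f^e_t(y),g^e(y))$ of Borel functions which are bounded, and Lipschitz in $y$, with the same constants as $(b,f,g)$. We use the norm
$$\|e\|=\int_0^T\big(\|b^e_t\|_\infty+\|f^e_t\|_\infty\big)dt+\|g^e\|_\infty.$$
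A path of configurations $\bx$ generates the environment
$$e(\bx)=\big(b(t,\cdot,\bx_t),f(t,\cdot,\bx_t),g(\cdot,\bx_T)\big).$$
The environment of the finite game is $\se=\se(V)=e(\bX(V))$.

A \emph{feedback} is a Borel map $a:[0,T]\times\TT^D\to U$ which is Lipschitz in $y$ uniformly in $t$. We set $\|a\|=\int_0^T\|a_t\|_\infty dt$. Estimates involving a feedback also depend on its Lipschitz constant, which will be at most $C$ for every feedback that we construct.

Let $X^i[e,a,w]$ be the solution of $X_t=x_i+\int_0^t(b^e_s+a_s)(X_s,\theta_i)ds+w_t$. For a control path $u$, let
$$\cC^i(e,u,w)=\int_0^T\big(L(Y_t,u_t)+f^e_t(Y_t)\big)dt+g^e(Y_T),\qquad Y=(X^i[e,0,w],\theta_i).$$
Then $J^i(\alpha)=\EE^\alpha\cC^i(\se,\alpha^i,V^i)$. Gronwall's inequality gives
\begin{equation}\label{fo:lip1}
\begin{aligned}
\|X^i[e,a,w]-X^i[e',a',w']\|&\le C\big(\|e-e'\|+\|a-a'\|+\|w-w'\|\big),\\
|\cC^i(e,u,w)-\cC^i(e',u,w')|&\le C\big(\|e-e'\|+\|w-w'\|\big).
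\end{aligned}
\end{equation}
For $M\subset[N]$ and $w\in\Omega$, we write $w^M=(w^j)_{j\in M}$. We denote by $\bX^{M,a}(w)$ the solution of
\begin{equation}\label{fo:particles}
X^i_t=x_i+\int_0^t\big(b(s,Y^i_s,\bX_s)+\one_{\{i\notin M\}}a_s(Y^i_s)\big)ds+w^i_t,\qquad i\in[N],
\end{equation}
and by $e^{M,a}(w)$ the environment it generates. Here $w^i$ is an input when $i\in M$ and a noise when $i\notin M$. By (A3) and Gronwall's inequality,
\begin{equation}\label{fo:lip2}
\|\bX^{M,a}(w)-\bX^{M,a'}(w')\|+\|e^{M,a}(w)-e^{M,a'}(w')\|\le C\big(\|a-a'\|+\|w-w'\|\big).
\end{equation}

\subsection{Precise formulation of the game with major and minor players}
Fix $M$, a feedback $a$ and inputs $v=(v^j)_{j\in M}$. The \emph{mean field environment} $\bar e^{M,a}(v)$ is the solution $\bar e$ of the consistency condition
\begin{equation}\label{fo:consistency}
\bar e=\EE\Big[e\Big((X^j[\bar e,0,v^j])_{j\in M},\ (X^i[\bar e,a,W^i])_{i\notin M}\Big)\Big],
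\end{equation}
where the $W^i$ are independent Wiener processes. By Proposition \ref{pr:chaos}, it exists, is unique, and is non-anticipative in $(a,v)$.

\begin{definition}
A \emph{major--minor profile} with major players $M$ consists of strategies $(\beta^j)_{j\in M}$ and of one random feedback $a$, with a deterministic Lipschitz constant, all progressively measurable for the filtration $(\cF^M_t)$ of $V^M$.
\end{definition}

In the finite game, such a profile is played by setting $\beta^i_t=a_t(Y^i_t)$ for $i\notin M$. We call the result $\beta$.

In the \emph{mean field game}, the environment is $\bar\se=\bar e^{M,a}(V^M)$ and the states are $\bar X^i=X^i[\bar\se,0,V^i]$. We set $\bar\beta^j=\beta^j$ for $j\in M$ and $\bar\beta^i_t=a_t(\bar X^i_t,\theta_i)$ for $i\notin M$. Under $\PP^{\bar\beta}$ the minor players are independent given $V^M$, and \eqref{fo:consistency} reads
$$b^{\bar\se}_t(y)=\int b\big(t,y,(\bar X^M_t,\bx^{M^c})\big)\prod_{i\notin M}\mathcal L(\bar X^i_t|\cF^M_t)(dx^i),$$
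and likewise for $f$ and $g$. The cost of a strategy $\gamma$ for player $i$ is
$$\bar J^i(\gamma)=\EE^{\gamma,\bar\beta^{-i}}\cC^i(\bar\se,\gamma,V^i).$$

\begin{definition}
A major--minor profile is an \emph{$\epsilon$-mean field equilibrium} if $\bar J^i(\bar\beta^i)\le\bar J^i(\gamma)+\epsilon$ for every $i\in[N]$ and every strategy $\gamma$.
\end{definition}

This has the asymmetry identified in \cite{CZ}. For a minor player $\bar\se$ is exogenous, while a major player moves the conditional laws when she deviates.

\section{The Control Problems of the Players}\label{se:control}

In this section $\alpha$ is an arbitrary profile and $\PP=\PP^\alpha$. The process $W$ has the martingale representation property under $\PP$, because Girsanov transformations preserve this property.

\subsection{Control problem for a representative minor player}
We first consider a fictitious player who observes the whole game and has no effect on it. Set
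$$\mathsf H_t(y,p)=H(y,p)+b(t,y,\bX_t)\cdot p+f(t,y,\bX_t).$$
Let $\KK$ be the Sobolev space $W^{D+3,2}(\TT^D)$, a Hilbert space embedded in $C^3(\TT^D)$.

\begin{proposition}\label{pr:hjb}
There exist a continuous adapted $\KK$-valued process $\varphi$, bounded by $C$, and progressively measurable $\KK^d$-valued processes $\psi^1,\dots,\psi^N$ such that
\begin{equation}\label{fo:hjb}
d\varphi_t=-\Big(\frac12\Delta_x\varphi_t+\mathsf H_t(\cdot,\partial_x\varphi_t)\Big)dt+\sum_j\psi^j_t\cdot dW^j_t,\qquad\varphi_T=g(\cdot,\bX_T).
\end{equation}
The drift is bounded by $C$ in $\KK$, and
\begin{equation}\label{fo:bessel}
\sum_{j=1}^N\sigma_j^2\le C,\qquad\text{where }\ \sigma_j^2=\EE\int_0^T\|\psi^j_t\|_\KK^2dt.
\end{equation}
\end{proposition}

\begin{proof}
Let $S_t$ be the semigroup generated by $\frac12\Delta_x$. We solve
\begin{equation}\label{fo:mild}
\varphi_t=\EE\Big[S_{T-t}g(\cdot,\bX_T)+\int_t^TS_{s-t}\mathsf H_s(\cdot,\partial_x\varphi_s)ds\,\Big|\,\cF_t\Big]
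\end{equation}
by Picard iteration from $0$. The function $\mathsf H$ is Lipschitz in $p$, and $\|\partial_xS_t\xi\|_\infty\le Ct^{-1/2}\|\xi\|_\infty$. For a large constant $\rho$, the iteration therefore contracts $p=\partial_x\varphi$ by a factor $1/2$ in the norm $\sup_te^{\rho t}\operatorname{ess\,sup}\|p_t\|_\infty$.

For a multi-index $\nu$ with $1\le|\nu|\le D+6$, the derivative $\partial_y^\nu[\mathsf H_s(\cdot,p_s)]$ equals $\partial_p\mathsf H_s\cdot\partial^\nu_yp_s$ plus a polynomial in lower order derivatives of $p_s$ with bounded coefficients. By induction on $|\nu|$, the weighted norms $m_n$ of $\partial_y^\nu p$ along the iteration satisfy $m_{n+1}\le C+m_n/2$. The iterates of $\varphi$ are thus bounded by $C$ in $C^{D+6}$. By interpolation they converge in $C^{D+5}$ to a solution of \eqref{fo:mild}.

Testing \eqref{fo:mild} against each Fourier mode shows that
$$\mathfrak m_t=\varphi_t+\int_0^t\Big(\frac12\Delta_x\varphi_s+\mathsf H_s(\cdot,\partial_x\varphi_s)\Big)ds$$
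is a martingale. The integrand and $\mathfrak m$ are bounded by $C$ in $\KK$. Martingale representation in an orthonormal basis of $\KK$ gives \eqref{fo:hjb}, and It\^o's isometry gives $\sum_j\sigma_j^2=\EE\|\mathfrak m_T-\mathfrak m_0\|_\KK^2\le C$.
\end{proof}

Since $\KK\subset C^3$, It\^o's formula applies to the evaluation map on $\KK\times\TT^D$. Suppose that $dX_t=(b(t,Y_t,\bX_t)+\gamma_t)dt+dW'_t$ with $Y=(X,\theta_i)$, where $(W,W')$ is a Wiener process. Then, with $p_t=\partial_x\varphi_t(Y_t)$,
\begin{equation}\label{fo:wentzell}
\begin{aligned}
d\varphi_t(Y_t)={}&\big(G(Y_t,p_t,\gamma_t)-L(Y_t,\gamma_t)-f(t,Y_t,\bX_t)\big)dt\\
&+p_t\cdot dW'_t+\sum_j\psi^j_t(Y_t)\cdot dW^j_t .
\end{aligned}
\end{equation}
If instead $W'=W^i$, the cross variation adds the term $\operatorname{div}_x\psi^i_t(Y_t)dt$.

We shall need verification results in filtrations larger than that of the game. In the next two lemmas, $\tilde W$ is an $(\RR^d)^N$-valued Wiener process on an arbitrary filtered probability space, $\gamma$ is a progressively measurable $U$-valued process, and $\tilde V$ is an adapted process starting from $0$. Functionals on $\Omega$ are evaluated at $\tilde V$.

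\begin{lemma}\label{le:minor}
Suppose that $d\tilde V=\alpha(\tilde V)dt+d\tilde W$ and that $(\tilde W,W')$ is a Wiener process of the filtration. Let $w=\int_0^\cdot\gamma_sds+W'$ and $Y=(X^i[\se(\tilde V),0,w],\theta_i)$. Then
$$\EE\,\cC^i(\se(\tilde V),\gamma,w)=\varphi_0(y_i)+\EE\int_0^TG\big(Y_t,\partial_x\varphi_t(Y_t),\gamma_t\big)dt.$$
\end{lemma}

\begin{proof}
The law of $\tilde V$ is $\PP^\alpha$, so \eqref{fo:hjb} holds with $\tilde W$ in place of $W$. Take expectations in \eqref{fo:wentzell}.
\end{proof}

\subsection{Control problem for an actual player}
Let $(\Upsilon^i,Q^{i1},\dots,Q^{iN})$ be the square integrable solution of the Lipschitz backward equation
\begin{equation}\label{fo:bsde}
d\Upsilon^i_t=\big(G(Y^i_t,Q^{ii}_t,\alpha^i_t)-L(Y^i_t,\alpha^i_t)-f(t,Y^i_t,\bX_t)\big)dt+\sum_jQ^{ij}_t\cdot dW^j_t
\end{equation}
with $\Upsilon^i_T=g(Y^i_T,\bX_T)$.

\begin{lemma}\label{le:major}
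Suppose that $d\tilde V^j=\alpha^j(\tilde V)dt+d\tilde W^j$ for $j\ne i$, and that $d\tilde V^i=\gamma\,dt+d\tilde W^i$. Then
$$\EE\,\cC^i(\se(\tilde V),\gamma,\tilde V^i)=\Upsilon^i_0+\EE\int_0^TG(Y^i_t,Q^{ii}_t,\gamma_t)dt\ge\Upsilon^i_0.$$
In particular, $\Upsilon^i_0=J^i(\alpha)-\epsilon_i(\alpha)$ and $\epsilon_i(\alpha)=\EE^\alpha\int_0^TG(Y^i_t,Q^{ii}_t,\alpha^i_t)dt$.
\end{lemma}

\begin{proof}
After a Girsanov transformation with bounded drift, $\tilde V$ has law $\PP^\alpha$. Hence \eqref{fo:bsde} holds along $\tilde V$, with $dW^i=(\gamma-\alpha^i)dt+d\tilde W^i$. This substitution replaces $\alpha^i$ by $\gamma$ in the drift. By the Cauchy--Schwarz inequality, $(\int_0^T|Q^{ij}_t|^2dt)^{1/2}$ is integrable, so the stochastic integrals have mean zero. This proves the identity. The last assertions follow by choosing the strategies $\gamma=\hat u(Y^i,Q^{ii})$ and $\gamma=\alpha^i$.
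\end{proof}

\subsection{Comparison of the two problems}
The optimal feedback of the representative player is $a^*_t(y)=\hat u(y,\partial_x\varphi_t(y))$. Its Lipschitz constant is at most $C$. The sums in the next theorem are not divided by $N$.

\begin{theorem}\label{th:bessel}
For every profile $\alpha$,
$$\sum_{i=1}^N|\Upsilon^i_0-\varphi_0(y_i)|^2\le C,\qquad
\sum_{i=1}^N\EE\int_0^T|\alpha^i_t-a^*_t(Y^i_t)|^2dt\le C\Big(1+\sum_{i=1}^N\epsilon_i(\alpha)\Big).$$
\end{theorem}

\begin{proof}
Set $R_t=\Upsilon^i_t-\varphi_t(Y^i_t)$, $p_t=\partial_x\varphi_t(Y^i_t)$ and $\zeta_t=Q^{ii}_t-p_t-\psi^i_t(Y^i_t)$. We subtract \eqref{fo:wentzell}, in the case $W'=W^i$, from \eqref{fo:bsde}. We find that $R_T=0$, that the coefficient of $dW^i$ in $dR$ is $\zeta$, and that the drift of $R$ is
$$r_t=G(Y^i_t,Q^{ii}_t,\alpha^i_t)-G(Y^i_t,p_t,\alpha^i_t)-\operatorname{div}_x\psi^i_t(Y^i_t).$$
Thus $|r_t|\le C(|\zeta_t|+\|\psi^i_t\|_\KK)$. It\^o's formula gives
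$$R_0^2+\EE\int_0^Te^{\rho t}\big(\rho R_t^2+|\zeta_t|^2\big)dt\le2\,\EE\int_0^Te^{\rho t}|R_t||r_t|dt.$$
For a large constant $\rho$, Young's inequality yields
\begin{equation}\label{fo:individual}
|\Upsilon^i_0-\varphi_0(y_i)|^2+\EE\int_0^T|Q^{ii}_t-\partial_x\varphi_t(Y^i_t)|^2dt\le C\sigma_i^2.
\end{equation}
By \eqref{fo:gap} and Lemma \ref{le:major}, $\lambda\EE\int_0^T|\alpha^i_t-\hat u(Y^i_t,Q^{ii}_t)|^2dt\le\epsilon_i(\alpha)$. Since $\hat u$ is Lipschitz in $p$, it remains to sum over $i$ and use \eqref{fo:bessel}.
\end{proof}

\section{Structure of Equilibria and $\epsilon$-Nash Equilibria}\label{se:main}

\subsection{The consistency condition}
Let $\alpha$ be a profile, $\PP=\PP^\alpha$, and $\delta\in(0,1)$. We first reduce $a^*$ to a finite amount of information. Set $n=\lceil\delta^{-4D-4}\rceil$ and $t_k=kT/n$. The fields $\partial_x\varphi_t$ stay in a ball of radius $C$ of the space of Lipschitz maps $\TT^D\to\RR^d$. For the uniform norm, this ball contains a $\delta$-net $\mathcal P$ with $\log|\mathcal P|\le C\delta^{-D}$, see \cite{KT}. For $0\le k<n$, let $Z_k$ be an element of $\mathcal P$ nearest to $\partial_x\varphi_{t_k}$, chosen as a Borel function of the path up to time $t_k$. The \emph{signal} $Z=(Z_k)$ takes values in $\cZ=\mathcal P^n$, and $\log|\cZ|\le C\delta^{-5D-4}$. For $z\in\cZ$ we define the feedback
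$$a^z_t(y)=\hat u(y,z_k(y)),\qquad t_k\le t<t_{k+1}.$$
Proposition \ref{pr:hjb} gives $\sum_k\int_{t_k}^{t_{k+1}}\EE\|\varphi_t-\varphi_{t_k}\|^2_\KK dt\le C/n$. Therefore
\begin{equation}\label{fo:quant}
\EE\sum_k\int_{t_k}^{t_{k+1}}\|\partial_x\varphi_t-Z_k\|_\infty dt\le C\delta,\qquad\EE\|a^*-a^Z\|\le C\delta.
\end{equation}

\begin{theorem}\label{th:structure}
Assume that $\sum_i\epsilon_i(\alpha)\le1$. There is a nonempty deterministic set $M\subset[N]$ with $|M|\le\exp(C\delta^{-15(D+1)})$ and with the following properties.

\noindent(i) For each $i\notin M$, $\ \EE\int_0^T|\alpha^i_t-a^Z_t(Y^i_t)|dt\le C\delta$ and $|\Upsilon^i_0-\varphi_0(y_i)|\le\delta$.

\noindent(ii) If $W'$ is a Wiener process independent of $V$, then
$$\EE\big\|\se-e^{M,a^Z}(V^M,W'^{M^c})\big\|\le C\delta.$$

\noindent(iii) $\EE\big\|\se-\bar e^{M,a^Z}(V^M)\big\|\le C\delta$.
\end{theorem}

\begin{proof}
\emph{Step 1: an entropy bound.} Let $\hat W^i=V^i-\int_0^\cdot a^*_t(Y^i_t)dt$, so that $\bX=\bX^{\emptyset,a^*}(\hat W)$. Under the profile $(a^*(Y^i))_i$, $\hat W$ is a Wiener process. By \eqref{fo:girsanov} and Theorem \ref{th:bessel}, the law of $\hat W$ under $\PP$ thus has relative entropy at most $C$ with respect to the Wiener measure $\mathbb W$ on $\Omega$.

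\emph{Step 2: choice of $M$.} Let $\mathcal Y$ be a $\delta$-net of $\TT^D$ with $|\mathcal Y|\le C\delta^{-D}$. Let $\mathfrak F$ be the family of the scalar components of the functionals
$$w\mapsto(b,f)\big(t_k,y,\bX^{\emptyset,a^z}_{t_k}(w)\big),\qquad w\mapsto g\big(y,\bX^{\emptyset,a^z}_T(w)\big),$$
for $k<n$, $y\in\mathcal Y$ and $z\in\cZ$. They are bounded, and $C$-Lipschitz on $\Omega$ by \eqref{fo:lip2}. Set $q=\max(2,1/\delta,\log|\mathfrak F|)$, so that $q\le C\delta^{-5D-4}$.

Theorem \ref{th:junta} attaches to each $F\in\mathfrak F$ a set of at most $\exp(C(q/\delta)^3)$ players, such that every $M$ containing this set satisfies
\begin{equation}\label{fo:juntaused}
\|F(w)-F(w^M,w'^{M^c})\|_{L^q(\mathbb W\otimes\mathbb W)}\le\delta.
\end{equation}
Let $M$ be the union of these sets, of $\{1\}$, and of the set of those $i$ for which
$$|\Upsilon^i_0-\varphi_0(y_i)|^2+\EE\int_0^T|\alpha^i_t-a^*_t(Y^i_t)|^2dt>\delta^2.$$
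The last set has at most $C\delta^{-2}$ elements by Theorem \ref{th:bessel}. This gives the bound on $|M|$, and (i) follows from \eqref{fo:quant}.

Let $\xi(w,w')=\max_{F\in\mathfrak F}|F(w)-F(w^M,w'^{M^c})|$. Its $L^q$ norm is at most $|\mathfrak F|^{1/q}\delta\le3\delta$, so $\mathbb W\otimes\mathbb W(\xi>9\delta)\le3^{-q}$. We use Step 1 and the entropy inequality $\mu(A)\log(1/\nu(A))\le\operatorname{Ent}(\mu|\nu)+\log2$. They give $\PP(\xi(\hat W,W')>9\delta)\le C/q\le C\delta$. Since $\xi$ is bounded,
\begin{equation}\label{fo:xi}
\EE\,\xi(\hat W,W')\le C\delta.
\end{equation}
The maximum in $\xi$ runs over all $z\in\cZ$, so we may use this estimate at the random value $Z$.

\emph{Step 3: resampling the minor players.} Define
$$\bX'=\bX^{\emptyset,a^Z}(\hat W),\qquad\bX''=\bX^{\emptyset,a^Z}(\hat W^M,W'^{M^c}).$$
By \eqref{fo:lip2} and \eqref{fo:quant},
\begin{equation}\label{fo:first}
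\EE\|\bX-\bX'\|+\EE\|\se-e(\bX')\|\le C\delta.
\end{equation}
In the filtration of $(V,W')$, both $\bX'$ and $\bX''$ are It\^o processes with unit diffusion, and the drift of each player is bounded by $C$.

To estimate $\|e(\bX')-e(\bX'')\|$, we restrict the suprema over $y$ to $\mathcal Y$, at a cost $C\delta$. We discard the intervals $[t_k,t_{k+1})$ with $t_k<h:=\sqrt{T/n}$, at a cost $Ch$. On the other intervals we replace $t$ by $t_k$. By (A3) and Lemma \ref{le:time}, the expected cost of this is at most $C|\mathcal Y|n^{-1/4}\le C\delta$. What remains is at most $C\xi(\hat W,W')$. Hence \eqref{fo:xi} gives
\begin{equation}\label{fo:second}
\EE\|e(\bX')-e(\bX'')\|\le C\delta.
\end{equation}

A player $j\in M$ has the same noise and the same feedback in $\bX'$ and in $\bX''$. By \eqref{fo:lip1}, \eqref{fo:first} and \eqref{fo:second}, we get $\EE\max_{j\in M}\|X''^j-X^j\|\le C\delta$. Her input in $\bX''$ is $V''^j=\hat W^j+\int_0^\cdot a^Z_t(Y''^j_t)dt$, whereas $V^j=\hat W^j+\int_0^\cdot a^*_t(Y^j_t)dt$. It follows that $\EE\|V''^M-V^M\|\le C\delta$. Finally, $\bX''=\bX^{M,a^Z}(V''^M,W'^{M^c})$. So (ii) follows from \eqref{fo:lip2}, \eqref{fo:first} and \eqref{fo:second}.

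Part (iii) follows from (ii) and Proposition \ref{pr:chaos}, applied conditionally on $V$ with $e^0=\se(V)$.
\end{proof}

\subsection{The central theorem}
In Theorem \ref{th:structure}, the signal and the strategies of the major players may still depend on everybody. Projecting them on the filtration of $V^M$ need not preserve incentives, because a major player's input can be correlated with a variable that she cannot influence. We simulate the missing variables instead.

\begin{theorem}\label{th:main}
For every $\epsilon\in(0,1)$, every $N$ and every Nash equilibrium $\alpha$, there exist a set $M\subset[N]$ with
$$|M|\le K(\epsilon):=\exp\big(C\epsilon^{-30(D+1)}\big)$$
and a major--minor profile with major players $M$ such that the following hold.

\noindent(i) The profile is an $\epsilon$-mean field equilibrium.

\noindent(ii) The associated profile $\beta$ is an $\epsilon$-Nash equilibrium of the $N$-player game.

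\noindent(iii) Under $\PP^\beta$, the processes $V^M$ and $W^M$ generate the same filtration, and
$$\EE^\beta\Big[\|\se-\bar\se\|+\max_{i\notin M}\big\|X^i-X^i[\bar\se,a,W^i]\big\|\Big]\le\epsilon.$$

\noindent(iv) For every $i\in[N]$, both $J^i(\beta)$ and $\bar J^i(\bar\beta^i)$ are within $\epsilon$ of $J^i(\alpha)$. The laws of $(\se,X^M)$ under $\PP^\alpha$ and $\PP^\beta$ are within $\epsilon$ for the $1$-Wasserstein distance.
\end{theorem}

\begin{proof}
We obtain all the estimates with $C\sqrt\delta$ in place of $\epsilon$. The theorem follows by taking $\delta=c\epsilon^2$.

\emph{Step 1: piecewise constant strategies.} On each interval of a uniform time grid, replace $\alpha$ by its average over the preceding interval, and by $0$ on the first one. The new strategies take values in $U$. As the mesh tends to $0$, they converge to $\alpha$ in $L^2(dt\otimes\mathbb W)$. Here $N$ is fixed, and the densities of all the laws $\PP^{\gamma,\alpha^{-i}}$ are bounded in $L^2(\mathbb W)$. By \eqref{fo:girsanov} and Pinsker's inequality, the law of play and the laws under unilateral deviations converge in total variation, uniformly in the deviation. The costs and regrets therefore converge.

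At the price of an error $\delta$ in (iv), we may thus replace $\alpha$ by a profile, still called $\alpha$, with two properties. First, $\sum_i\epsilon_i(\alpha)\le\delta$. Second, for some grid $0=s_0<\dots<s_m=T$, $\alpha_t$ is constant on $[s_{l-1},s_l)$ and depends there only on the path up to $s_{l-1}$. We take $\varphi$, $Z$ and $M$ from Theorem \ref{th:structure} for this profile. We refine the grid so that it contains the times $t_k$.

\emph{Step 2: construction of the profile.} Fix $o\in M$ and $0<\tau<\min_l(s_l-s_{l-1})$. Set
$$I=\bigcup_{l=1}^m[s_l-\tau,s_l),\qquad\xi_l=V^o_{s_l}-V^o_{s_l-\tau}.$$
Choose Borel maps $\chi_l$ which send the Gaussian law $\mathcal N(0,\tau I_d)$ to the Wiener measure on $C_0([0,s_l-s_{l-1}];\RR^d)^N$. Let $B$ be the concatenation of the paths $\chi_l(\xi_l)$. We define the simulated inputs $\tilde V$ by $\tilde V_0=0$ and
$$d\tilde V^j_t=\begin{cases}dV^j_t&\text{if }j\in M\text{ and }t\notin I,\\ \alpha^j_t(\tilde V)dt+dB^j_t&\text{otherwise.}\end{cases}$$
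This is an explicit recursion over the grid intervals. The path of $\tilde V$ on $[0,s_l]$ is a function of the path of $V^M$ on $[0,s_l]$. Therefore
$$\beta^j_t=\one_{\{t\notin I\}}\alpha^j_t(\tilde V)\quad(j\in M),\qquad a=a^{Z(\tilde V)}$$
defines a major--minor profile. We write $\tilde\se=\se(\tilde V)$. Below, $o_\tau(1)$ denotes a quantity which tends to $0$ with $\tau$, uniformly over the players and their deviations.

\emph{Step 3: the simulation is a play of the original game.} Let $\varsigma$ be any profile in which the strategies of the major players vanish on $I$, and let $W$ be the noise under $\PP^\varsigma$. Then $\xi_l=W^o_{s_l}-W^o_{s_l-\tau}$. Define $\tilde W$ by $d\tilde W^j=dW^j$ if $j\in M$ and $t\notin I$, and by $d\tilde W^j=dB^j$ otherwise. Set $\cH_T=\cF_T$ and
$$\cH_t=\cF_{t\wedge(s_l-\tau)}\vee\sigma\big(B_r,W^{M^c}_r:r\le t\big),\qquad s_{l-1}\le t<s_l.$$
This is a filtration, because the path of $B$ up to $s_l$ is $\cF_{s_l}$-measurable. The processes $\tilde V$ and $\tilde W$ are adapted to it. Every strategy which vanishes on $I$ is progressively measurable for it.

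We claim that $(\tilde W,W^{M^c})$ is an $(\cH_t)$-Wiener process. Let $s_{l-1}\le t<s_l$ and $t'=t\wedge(s_l-\tau)$. The following three families are independent of each other and of $\cF_{t'}$: the increments of $W^{M^c}$ after $t'$, the increments of $W^M$ after $t'$ outside $I$, and the variables $\xi_l,\dots,\xi_m$. The last family makes $B_\cdot-B_{s_{l-1}}$ a Wiener process on $[s_{l-1},T]$. Hence the increments of $(\tilde W,W^{M^c})$ after $t$ have the Wiener law and are independent of $\cH_t$, which proves the claim.

If $j\notin M$, or if $\varsigma^j=\beta^j$, then $d\tilde V^j=\alpha^j(\tilde V)dt+d\tilde W^j$. For any $j\in M$,
\begin{equation}\label{fo:simulated}
d\tilde V^j=\big(\varsigma^j+\one_I\alpha^j(\tilde V)\big)dt+d\tilde W^j.
\end{equation}
The increments of $V^M$ and $\tilde V^M$ differ only on $I$, so Doob's inequality gives
\begin{equation}\label{fo:tau}
\EE^\varsigma\|V^M-\tilde V^M\|\le C|M|\sqrt{m\tau}=o_\tau(1).
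\end{equation}

\emph{Step 4: the three environments are close.} Under $\PP^\beta$, the drift of $V^M$ on each grid interval is determined at the start of that interval. Thus $V^M$ and $W^M$ generate the same filtration. By Step 3, $\tilde V$ has law $\PP^\alpha$. It is a function of $V^M$, so it is independent of $W^{M^c}$. Moreover, $\se=e^{M,a}(V^M,W^{M^c})$. Theorem \ref{th:structure}(ii), together with \eqref{fo:lip2} and \eqref{fo:tau}, gives $\EE^\beta\|\se-\tilde\se\|\le C\delta$ for small $\tau$.

We now apply Proposition \ref{pr:chaos} conditionally on $V^M$, with $e^0=\tilde\se$. This proves (iii), and hence $\EE^\beta\|\bar\se-\tilde\se\|\le C\delta$. By \eqref{fo:lip1} and \eqref{fo:tau}, the coupling $(V,\tilde V)$ proves the second assertion of (iv).

The process $V^M$ has the same law under $\PP^\beta$ and $\PP^{\bar\beta}$, and environments are bounded. By \eqref{fo:girsanov}, for all $i$ and $\gamma$,
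\begin{equation}\label{fo:robust}
\EE^{\gamma,\beta^{-i}}\|\se-\tilde\se\|+\EE^{\gamma,\bar\beta^{-i}}\|\bar\se-\tilde\se\|\le C\sqrt\delta.
\end{equation}

\emph{Step 5: incentives.} Let $\gamma$ be a strategy of player $i$. Set $\gamma^\circ=\one_{I^c}\gamma$ and $\varsigma=(\gamma^\circ,\beta^{-i})$. By \eqref{fo:girsanov} and Pinsker's inequality, replacing $\gamma$ by $\gamma^\circ$ changes the cost by at most $C\sqrt{m\tau}$. Then \eqref{fo:lip1} and \eqref{fo:robust} give
\begin{equation}\label{fo:reduction}
|J^i(\gamma,\beta^{-i})-\tilde J|\le C\sqrt\delta+o_\tau(1),\qquad\text{where }\ \tilde J=\EE^\varsigma\cC^i(\tilde\se,\gamma^\circ,V^i).
\end{equation}
Step 3 applies to $\varsigma$.

Suppose first that $i\in M$, and let $\tilde\gamma=\gamma^\circ+\one_I\alpha^i(\tilde V)$. By \eqref{fo:lip1} and \eqref{fo:tau},
$$\tilde J=\EE^\varsigma\cC^i(\se(\tilde V),\tilde\gamma,\tilde V^i)+o_\tau(1).$$
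By \eqref{fo:simulated} and Lemma \ref{le:major}, used in the filtration $(\cH_t)$, this expectation is at least $\Upsilon^i_0\ge J^i(\alpha)-\delta$. It equals $J^i(\alpha)$ when $\gamma=\beta^i$.

Suppose now that $i\notin M$. We use Lemma \ref{le:minor} in the filtration $(\cH_t)$, with $W'=W^i$. With $Y=(X^i[\tilde\se,0,V^i],\theta_i)$, and with $\varphi$ and $Z$ evaluated at $\tilde V$, it gives
$$\tilde J=\varphi_0(y_i)+\EE^\varsigma\int_0^TG\big(Y_t,\partial_x\varphi_t(Y_t),\gamma^\circ_t\big)dt.$$
The integral is nonnegative, and $|\varphi_0(y_i)-J^i(\alpha)|\le2\delta$ by Theorem \ref{th:structure}(i). Take now $\gamma=\beta^i$. For $t\in[t_k,t_{k+1})\setminus I$ we have $G(Y^i_t,Z_k(Y^i_t),\gamma^\circ_t)=0$. Also $\|Y-Y^i\|\le C\|\se-\tilde\se\|$ by \eqref{fo:lip1}. So the integrand is at most
$$C\big(\|\se-\tilde\se\|+\|\partial_x\varphi_t-Z_k\|_\infty\big)$$
outside $I$, and it is bounded on $I$. Since $\tilde V$ has law $\PP^\alpha$, \eqref{fo:quant} and \eqref{fo:robust} bound the expected integral by $C\sqrt\delta+o_\tau(1)$.

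In both cases, for small $\tau$ and for all $\gamma$,
$$J^i(\gamma,\beta^{-i})\ge J^i(\alpha)-C\sqrt\delta,\qquad|J^i(\beta)-J^i(\alpha)|\le C\sqrt\delta.$$
This proves (ii) and the assertion on $J^i(\beta)$ in (iv). Step 5 remains valid word for word with $\bar\beta$, $\bar\se$, $\bar X^i$ and $\bar J^i$ in place of $\beta$, $\se$, $X^i$ and $J^i$, using the second term of \eqref{fo:robust}. This proves (i) and the rest of (iv).
\end{proof}

\begin{corollary}
For every $N$ and $\epsilon\in(0,1)$, the game has an $\epsilon$-Nash equilibrium in which each player uses only her own current state and the past inputs of one fixed set of at most $K(\epsilon)$ players.
\end{corollary}

\begin{proof}
It suffices to recall why a Nash equilibrium exists. By \cite{HLP}, a Markovian system of backward equations has a solution if its generator is continuous and of linear growth, its terminal condition is bounded, and the forward diffusion is uniformly nondegenerate with bounded Lipschitz coefficients. We apply this under $\mathbb W$, with terminal conditions $g(Y^i_T,\bX_T)$ and generators
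$$L\big(Y^i,\hat u(Y^i,Q^{ii})\big)+f(t,Y^i,\bX)+\sum_j\hat u(Y^j,Q^{jj})\cdot Q^{ij}.$$
For $\alpha^i=\hat u(Y^i,Q^{ii})$ the solution satisfies \eqref{fo:bsde}, and the computation of Lemma \ref{le:major} shows that all the regrets vanish.
\end{proof}

\section{Concrete Examples}\label{se:examples}

\subsection{Weighted empirical measures}
For a probability vector $\pi$, set $|\bx-\bx'|_\pi=(\sum_i\pi_i\operatorname{dist}(x^i,x'^i)^2)^{1/2}$. Coefficients which are $W_2$-Lipschitz in $\sum_i\pi_i\delta_{x^i}$ are Lipschitz for this distance. So are interactions of the kind considered in \cite{CZ}: give the distinguished player her own type and the weight $1/2$.

\begin{proposition}
If (A3) holds with $|\cdot|_\pi$ in place of $|\cdot|_\infty$, then Theorem \ref{th:main} holds with $|M|\le C\epsilon^{-10D-12}$, whatever the weights.
\end{proposition}

\begin{proof}
By Gronwall's inequality, the functionals in $\mathfrak F$ are $C$-Lipschitz for the norm $(\sum_i\pi_i\|w^i\|^2)^{1/2}$. Suppose that $M$ contains all $i$ with $\pi_i\ge\eta$. In the Gaussian coordinates of the appendix, these functionals are then $C\sqrt\eta$-Lipschitz for the Euclidean norm of the variables outside $M$. By \eqref{fo:rotation}, the left side of \eqref{fo:juntaused} is at most $C\sqrt{q\eta}$. We take $\eta=c\delta^2/q$ and use the single set $\{i:\pi_i\ge\eta\}$ in place of the sets given by Theorem \ref{th:junta}. Then $|M|\le C\delta^{-5D-6}$, and the rest of the proof is unchanged.
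\end{proof}

\subsection{Exponentially many major players can be necessary}
In the two remaining examples we take
$$d=D=1,\quad T=\tfrac12,\quad x_i=0,\quad b=f=0,\quad U=[-1,1],\quad L(u)=1-\sqrt{1-u^2}.$$
Then $H(p)=1-\sqrt{1+p^2}$, and (A1) holds. Under any major--minor profile, the minor players are, given $V^M$, independent diffusions with drifts bounded by $1$. By Girsanov's theorem and the Cauchy--Schwarz inequality, an event $A$ which concerns the paths of $r$ players satisfies
\begin{equation}\label{fo:spread}
\PP(A)\le\exp(r/4)\,\mathbb W(A)^{1/2}.
\end{equation}
For minor players this also holds conditionally on $V^M$.

\begin{proposition}
There is $\Lambda$ such that, for every small $\epsilon$, some game satisfying (A1)--(A3) has no $\epsilon$-Nash equilibrium given by a major--minor profile with $|M|\le\exp(c\epsilon^{-1/12})$.
\end{proposition}

\begin{proof}
Take $r$ pointer players, $2^r$ target players and $2^r$ further players. The half circles $[0,\frac12)$ or $[\frac12,1)$ which contain the pointers $x^1,\dots,x^r$ spell the name $j(\bx)$ of a target. Set
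$$\varrho(\bx)=\min_{l\le r}\operatorname{dist}\big(x^l,\{0,\tfrac12\}\big),\quad F(\bx)=\varrho(\bx)\cos(2\pi x^{j(\bx)}),\quad g(x,\bx)=F(\bx)\sin(2\pi x).$$
If $j(\bx)\ne j(\bx')$, then $\varrho(\bx)+\varrho(\bx')\le|\bx-\bx'|_\infty$. So $F$ is $3$-Lipschitz, and $\Lambda$ does not depend on $r$.

Consider a major--minor profile with $|M|\le\frac14\exp(r/11)$, and let $i\notin M$ be one of the last $2^r$ players. We apply Section \ref{se:control} to $\beta$. Neither $\se$ nor the strategies of the other players depend on $V^i$. Hence $\varphi$ can be constructed in the filtration of the other players, and $\psi^i=0$. By \eqref{fo:individual}, Lemma \ref{le:major} and \eqref{fo:gap},
\begin{equation}\label{fo:regret}
\epsilon_i(\beta)\ge\lambda\,\EE\int_0^T|\beta^i_t-a^*_t(X^i_t)|^2dt.
\end{equation}
Differentiating \eqref{fo:mild} gives $\partial_x\varphi_t(x)=2\pi\cos(2\pi x)\EE[F(\bX_T)|\cF_t]+O(T-t)$, uniformly in $r$. Let $\vartheta_t=\hat u\big(2\pi\cos(2\pi X^i_t)F(\bX_t)\big)$. For $t$ near $T$, Lemma \ref{le:time} yields
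\begin{equation}\label{fo:nearT}
\EE|a^*_t(X^i_t)-\vartheta_t|\le C(T-t)^{1/4}.
\end{equation}

Fix $t\ge1/4$. By \eqref{fo:spread}, each value of $j(\bX_t)$ has probability at most $\exp(r/4)2^{-r/2}\le\exp(-r/11)$. By \eqref{fo:spread} for single players and a union bound, the event
$$A=\big\{j(\bX_t)\notin M,\ \varrho(\bX_t)\ge c_1r^{-2},\ |\cos(2\pi X^i_t)|\ge c_1\big\}$$
has probability at least $1/2$ for a small constant $c_1$. Condition on the paths of the major players, of the pointers and of player $i$. This determines $A$, $\beta^i_t$, $\varrho(\bX_t)$ and $j=j(\bX_t)$. On $A$, the variable $\cos(2\pi X^j_t)$ falls in any given interval of length $\ell$ with conditional probability at most $C\ell^{1/4}$, again by \eqref{fo:spread}. Since $|\hat u'|\ge c$ on $[-2\pi,2\pi]$, we obtain $\EE|\beta^i_t-\vartheta_t|\ge cr^{-2}$.

By \eqref{fo:nearT}, $\EE|\beta^i_t-a^*_t(X^i_t)|\ge cr^{-2}$ on a final time interval of length $cr^{-8}$. So \eqref{fo:regret} gives $\epsilon_i(\beta)\ge cr^{-12}$. It remains to choose $r$ equal to a small multiple of $\epsilon^{-1/12}$.
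\end{proof}

\subsection{The Euclidean norm is not enough}
Let $g(x,\bx)=\cos\big(N^{-1/2}\sum_i\cos(2\pi x^i)\big)$. This function is $2\pi$-Lipschitz for the Euclidean distance on $\TT^N$. Take any major--minor profile with $|M|\le N/2$. Given $V^M$, the terms $\cos(2\pi X^i_T)$ with $i\notin M$ are independent, and their variances are bounded below by \eqref{fo:spread}. By the Berry--Esseen theorem, the conditional law of the normalized sum is within $CN^{-1/2}$, in Kolmogorov distance, of a Gaussian law with variance in $[c,1]$. For large $N$, the terminal cost therefore stays at $L^1$ distance at least $c$ from every function of $V^M$. Thus Theorem \ref{th:main}(iii) fails if the maximum norm in (A3) is replaced by the Euclidean norm.

\section{Conditional Propagation of Chaos}\label{se:chaos}

\subsection{The nonlinear processes}
Fix $M$, a deterministic feedback $a$ and deterministic inputs $v=(v^j)_{j\in M}$. For a deterministic environment $e$, let $\bX[e]$ have components $X^j[e,0,v^j]$ for $j\in M$ and $X^i[e,a,W^i]$ for $i\notin M$. These components are independent. For $M=\emptyset$, the process $\bX[\bar e]$ below is a variant of the independent projection of \cite{JPS,LackerIP}.

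\begin{proposition}\label{pr:chaos}
Equation \eqref{fo:consistency} has a unique solution $\bar e$, which is measurable and non-anticipative in $(a,v)$. Let $\bX=\bX^{M,a}(v,W^{M^c})$. For every deterministic environment $e^0$,
$$\EE\|e(\bX)-\bar e\|+\EE\|\bX-\bX[\bar e]\|\le C\,\EE\|e(\bX)-e^0\|.$$
\end{proposition}

\begin{proof}
Let $\Gamma(e)=\EE\,e(\bX[e])$. By (A3) and Gronwall's inequality, the components of $\Gamma(e)-\Gamma(e')$ at time $t$ are uniformly bounded by $C\int_0^t\|b^e_s-b^{e'}_s\|_\infty ds$, with $t=T$ for the terminal component. Picard iteration gives the first assertion. Gronwall's inequality also gives $\|e-\bar e\|\le C\|e-\Gamma(e)\|$ for every $e$.

Set $e^*=\EE\,e(\bX)$ and $\kappa=\EE\|e(\bX)-e^*\|$, so that $\kappa\le2\,\EE\|e(\bX)-e^0\|$. Each component of $\bX$ solves its one-particle equation in the environment $e(\bX)$. Hence \eqref{fo:lip1} gives $\|\bX-\bX[e]\|\le C\|e(\bX)-e\|$ for every $e$. Taking $e=e^*$, we get
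$$\|e^*-\Gamma(e^*)\|\le\EE\|e(\bX)-e(\bX[e^*])\|\le C\kappa.$$
Thus $\|e^*-\bar e\|\le C\kappa$ and $\EE\|e(\bX)-\bar e\|\le C\kappa$. Taking $e=\bar e$ completes the proof.
\end{proof}

\subsection{Continuity in time, uniformly in $N$}
For fixed $s<t$, the largest displacement $|\bX_t-\bX_s|_\infty$ is not small uniformly in $N$. Lipschitz functions of the configuration nevertheless move little.

\begin{lemma}\label{le:time}
Let $dX^i_t=\mu^i_tdt+dW^i_t$ for $i\in[N]$, where $W$ is a Wiener process and the $\mu^i$ are progressively measurable and bounded by $C$. Let $F:(\TT^d)^N\to\RR$ be $1$-Lipschitz for $|\cdot|_\infty$. If $0<h\le s\le t\le(s+h^2)\wedge T$, then
$$\EE|F(\bX_t)-F(\bX_s)|\le C\sqrt h.$$
\end{lemma}

\begin{proof}
Let $r=s-h$, and let $\mathbf S$ be the heat semigroup of $(\TT^d)^N$. Removing the drifts on $[r,t]$ changes $F(\bX_t)$ by at most $Ch$. The function $F$ is also $1$-Lipschitz for the Euclidean distance. The Gaussian Poincar\'e inequality, applied conditionally on the past at time $r$, thus gives
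$$\EE|F(\bX_t)-\mathbf S_{t-r}F(\bX_r)|\le C\sqrt h.$$
The same holds with $s$ in place of $t$. It remains to compare $\mathbf S_{t-r}F$ with $\mathbf S_hF$.

Let $p_u$ be the heat kernel of $\RR/\mathbb Z$. We have $-u\,p_u'(x)/p_u(x)=x+m(x)$, where $m(x)$ is the mean of $k\in\mathbb Z$ under weights proportional to $\exp(-(x+k)^2/2u)$. The function $m$ is nonincreasing, and $m(\mp\frac12)=\pm\frac12$ by symmetry. Hence $|p_u'/p_u|\le1/u$. The heat equation is the continuity equation for the velocity $-p_u'/(2p_u)$. The flow of this velocity therefore transports $p_h$ to $p_{t-r}$, and moves each point by at most $\frac12\log((t-r)/h)\le h/2$. Applying it to every coordinate gives $\|\mathbf S_{t-r}F-\mathbf S_hF\|_\infty\le\sqrt d\,h/2$.
\end{proof}

\section{Appendix: A Junta Theorem on Wiener Space}

Austin \cite{Austin} proved that a function on a high dimensional cube which is Lipschitz for the maximum norm is close to a function of boundedly many coordinates. Bouyrie \cite{Bouyrie} treated products of uniformly log-concave measures on the line. We follow their hypercontractive argument. We need coordinates which are entire paths, and an explicit dependence on the integrability exponent.

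\begin{theorem}\label{th:junta}
Let $F:\Omega\to\RR$ be bounded and $1$-Lipschitz, $q\ge2$ and $\delta\in(0,1)$. There is $M_0\subset[N]$ with $|M_0|\le\exp(C(q/\delta)^3)$ such that, for every $M\supset M_0$ and independent Wiener processes $W$ and $W'$,
$$\|F(W)-F(W^M,W'^{M^c})\|_q\le\delta.$$
\end{theorem}

\begin{proof}
Replace the Wiener paths by their linear interpolations on a uniform grid with $m$ steps. It suffices to prove the result for these with a bound independent of $m$. Indeed, some set $M_0$ then occurs for infinitely many $m$, and we pass to the limit along them. The interpolation of $W^i$ is a linear function of a standard Gaussian vector $\xi^i\in\RR^{md}$, and its uniform norm is at most $\sqrt T|\xi^i|$. After rescaling, we may thus regard $F$ as a function of $\xi=(\xi^i)$ which is $1$-Lipschitz for $\max_i|\xi^i|$. By duality, $\sum_i|\nabla_iF|\le1$ almost everywhere.

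We use the rotation argument of Maurey and Pisier \cite{Pisier}. Let $\xi'$ be an independent copy of $\xi$, and set $\xi_s=\xi\cos s+\xi'\sin s$. The derivative of $\xi_s$ in $s$ is a standard Gaussian vector independent of $\xi_s$. Hence, for every Lipschitz function $\Psi$,
\begin{equation}\label{fo:rotation}
\|\Psi(\xi_s)-\Psi(\xi)\|_q\le s\sqrt q\,\big\||\nabla\Psi(\xi)|\big\|_q.
\end{equation}
Let $O_s\Psi(\xi)=\EE[\Psi(\xi_s)|\xi]$, for $0<s<1$. By \eqref{fo:rotation}, $\|F-O_sF\|_q\le s\sqrt q$. Moreover $|\nabla_iO_sF|\le h_i:=O_s|\nabla_iF|$, and $\sum_ih_i\le1$.

Set $I_i=\EE|\nabla_iF|$ and $M_0=\{i:I_i>\eta\}$, where $\eta\in(0,1)$. Then $\sum_iI_i\le1$ and $|M_0|\le1/\eta$. Nelson's inequality \cite{Nelson} states that $\|O_s\Psi\|_2\le\|\Psi\|_{1+\cos^2s}$. Since $|\nabla_iF|\le1$, it gives
$$\sum_{i\notin M_0}\EE h_i^2\le\sum_{i\notin M_0}I_i^{2/(1+\cos^2s)}\le\eta^{(\sin^2s)/2}.$$
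Because $\sum_ih_i^2\le1$ and $q\ge2$, the same bound holds for $\EE(\sum_{i\notin M}h_i^2)^{q/2}$. We apply \eqref{fo:rotation} to $O_sF$, with the angle $\pi/2$ and in the variables outside $M$ only. With the triangle inequality, this yields
$$\|F(\xi)-F(\xi^M,\xi'^{M^c})\|_q\le2s\sqrt q+2\sqrt q\,\eta^{(\sin^2s)/(2q)}.$$
Choose $s=\delta/(4\sqrt q)$, and choose $\eta$ so that the two terms are equal. The right side is then $\delta$, and $\log(1/\eta)=2q\log(1/s)/\sin^2s\le C(q/\delta)^3$.
\end{proof}

\end{document}
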